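\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\HStab}{HStab}
\DeclareMathOperator{\Var}{Var}

\title{Coefficient Lower Bounds via Extreme Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a homogeneous real stable polynomial of degree $n$ in $n$ variables with $p(\one)=1$, and suppose that $\Delta=\frac12\|\one-\nabla p(\one)\|_1<1$. Gurvits and Leake proved that the capacity of $p$ is at least $(1-\Delta)^n$. Passing from the capacity to the coefficient of $x_1\cdots x_n$ costs a further factor of about $e^{-n}$.

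We show that these two losses do not multiply: the coefficient is at least $\frac45\min\{\frac13,1-\Delta\}^{n-1}$. Thus for $\Delta\ge\frac23$ the Gurvits--Leake bound holds for the coefficient itself, and the threshold $\frac23$ is optimal. For $\Delta\ge\frac34$ we find the exact minimum of the coefficient. For $\Delta\le\frac12$ we show that it is at least $e^{-(n-1)}$, so the Van der Waerden rate persists on a ball whose radius does not depend on $n$.

The proof does not go through capacity. It moves the gradient to a vertex of a permutohedron, where one variable can be removed without increasing $\Delta$.
\end{abstract}

\tableofcontents

\section{Introduction}

The permanent of a doubly stochastic $n\times n$ matrix is at least $n!/n^n$ \cite{Ego,Fal}. Matrix scaling only produces matrices which are nearly doubly stochastic, and so the permanent approximation algorithm of Linial, Samorodnitsky and Wigderson \cite{LSW} needs a robust form of this inequality. (Permanent bounds in terms of row and column sums were studied earlier by Friedland, Li and Schneider \cite{FLS}.) Gurvits and Leake \cite[Theorem 2.1]{GL21} found the right hypothesis, and proved a robust bound for all real stable polynomials. If $p$ is real stable and homogeneous of degree $n$ in $n$ variables, with $p(\one)=1$, $\nabla p(\one)=\alpha$ and $\Delta:=\frac12\|\one-\alpha\|_1<1$, then
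\begin{equation}\label{eq:GL}
\cpc_\one(p):=\inf_{x>0}\frac{p(x)}{x_1\cdots x_n}\ \ge\ (1-\Delta)^n .
\end{equation}
Gurvits, Klein and Leake \cite{GKL} later refined this. In the homogeneous case their bound amounts to $\cpc_\one(p)\ge\prod_{k=1}^{n-1}(1-\Delta_k)$, where $k-\Delta_k$ is the sum of the $k$ smallest entries of $\alpha$.

The quantity wanted in applications is the coefficient $p_\one$ of $x_1\cdots x_n$, which is a permanent when $p$ is a product of linear forms. We always have $p_\one\le\cpc_\one(p)$, and Gurvits' inequality \cite{Gur} gives the converse up to $n!/n^n$. The best general bound we know of is therefore
\begin{equation}\label{eq:old}
p_\one\ \ge\ \frac{n!}{n^n}\prod_{k=1}^{n-1}(1-\Delta_k),
\end{equation}
which in the worst case is roughly $e^{-n}(1-\Delta)^n$. It is remarked in \cite{GKL} that coefficient bounds obtained in these two steps may fail to be tight.

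In this paper we bound $p_\one$ directly, and we find that essentially only the smaller of the two factors $e^{-n}$ and $(1-\Delta)^n$ is needed. The idea is to make the marginals as unbalanced as the hypothesis allows. This can be done without increasing $p_\one/(\alpha_1\cdots\alpha_n)$. Afterwards one variable has marginal at most $\frac12$, and extracting the linear coefficient in that variable can only decrease the other marginals. The hypothesis is thus inherited by a polynomial in $n-1$ variables, and we can induct.

\section{Main Results}

Throughout this section $n\ge2$, and $p,\alpha,\Delta$ are as in \eqref{eq:GL}. Our first result replaces the capacity in \eqref{eq:GL} by the coefficient.

\begin{theorem}[= Corollary \ref{cor:main}, Main coefficient bound]\label{thm:main}
If $\|\one-\alpha\|_1<2$, then
\[
p_\one\ \ge\ \frac45\cdot\min\left\{\frac13,\ 1-\frac{\|\one-\alpha\|_1}{2}\right\}^{n-1}.
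\]
In particular, if $\frac43\le\|\one-\alpha\|_1<2$, then
\[
\cpc_\one(p)\ \ge\ p_\one\ \ge\ \left(1-\frac{\|\one-\alpha\|_1}{2}\right)^n.
\]
\end{theorem}

\noindent
The threshold $\frac43$ is optimal. For every smaller value of $\|\one-\alpha\|_1$, the last inequality fails by an exponential factor for some tridiagonal matrices (Proposition \ref{prop:tight}). Slightly above the threshold we can solve the minimization problem exactly.

\begin{theorem}[= Theorem \ref{thm:quarter} and Proposition \ref{prop:tight}, Exact minimum]\label{thm:main-exact}
Fix $0<\epsilon\le\frac14$. The minimum of $p_\one$ over all $p$ with $\|\one-\alpha\|_1\le2(1-\epsilon)$ is
\[
\epsilon^{n-1}\left(1-\frac\epsilon2\right),
\]
and it is attained by a product of linear forms.
\end{theorem}

\noindent
At the other end of the range, the factor $(1-\Delta)^n$ disappears altogether.

\begin{theorem}[= Theorem \ref{thm:half}, Robust Van der Waerden bound]\label{thm:main-vdw}
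If $\|\one-\alpha\|_1\le1$, then
\[
p_\one\ \ge\ \frac{e^{2-n}}{2}\,\alpha_1\cdots\alpha_n\ \ge\ e^{-(n-1)}.
\]
\end{theorem}

\noindent
For every such $\alpha$, the polynomial $(\frac1n\sum_i\alpha_ix_i)^n$ shows that the first inequality is tight up to a factor $\sqrt n$. Gurvits and Leake \cite{GL26} ask whether this polynomial is the unique minimizer when $\alpha$ is within some $n$-dependent distance of $\one$. For permanents this is proved in \cite{GKL}.

These results determine the exponential rate of the smallest coefficient when $\|\one-\alpha\|_1\le1$ and when $\|\one-\alpha\|_1\ge\frac43$. In between we do not determine it, but we confine it to $[\frac13,\frac1e]$. For every fixed $\Delta>0$ our bounds improve on \eqref{eq:old} by a factor exponential in $n$; see the end of Section \ref{sec:scaling}.

\section{Roadmap}

The rest of the paper is organized as follows.
\begin{itemize}
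\item Section \ref{sec:prelim}: Notation, and the standard facts we use.
\item Section \ref{sec:extreme}: Reduction to extreme marginals.
\item Section \ref{sec:remove}: Removal of one variable, which reduces our bounds to scalar inequalities.
\item Section \ref{sec:bounds}: Proof of the scalar inequalities for $\Delta=\frac12$, $\Delta\ge\frac34$ and $\Delta=\frac23$.
\item Section \ref{sec:scaling}: Extension from $\Delta=\frac23$ to all larger $\Delta$.
\item Section \ref{sec:per}: Consequences for permanents, and the examples which show tightness.
\item Section \ref{sec:open}: What is left open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $t_+=\max\{t,0\}$. A real polynomial is \emph{real stable} if it has no zero with all coordinates in the open upper half-plane.

\begin{definition}
Let $\alpha\in\R^n$ have positive entries summing to $n$. As in \cite{GL21}, $\HStab_n(\alpha)$ is the set of real stable polynomials in $n$ variables, homogeneous of degree $n$ with non-negative coefficients, such that $p(\one)=1$ and $\nabla p(\one)=\alpha$. We call $\alpha$ the \emph{marginals} of $p$, and we define
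\[
\nu(p):=\frac{p_\one}{\alpha_1\cdots\alpha_n}.
\]
We also let $\Mat_n(\alpha)$ be the set of non-negative $n\times n$ matrices with row sums $\one$ and column sums $\alpha$.
\end{definition}

\noindent
We put $\Delta(\alpha):=\frac12\|\one-\alpha\|_1=\sum_i(\alpha_i-1)_+$, and let $\Delta_k$ be $k$ minus the sum of the $k$ smallest entries of $\alpha$. Then $\Delta_k\ge0$ and $\max_k\Delta_k=\Delta(\alpha)$.

For vectors with equal sums, $\alpha\prec\beta$ means that for every $k$ the sum of the $k$ smallest entries of $\alpha$ is at least the corresponding sum for $\beta$.

\subsection{Basic Results}

\begin{proposition}[see \cite{MOA}]\label{prop:maj}
Let $\beta$ have positive entries. The set $\{\alpha:\alpha\prec\beta\}$ is the permutohedron of $\beta$: its vertices are the permutations of $\beta$, and each edge is parallel to some $e_i-e_j$. On this set $\prod_i\alpha_i\ge\prod_i\beta_i$.
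\end{proposition}

\noindent
If $\Delta(\alpha)\le1-\epsilon$ then $\alpha\prec(\epsilon,1,\ldots,1,2-\epsilon)$, and so
\begin{equation}\label{eq:prod}
\min_i\alpha_i\ge\epsilon\qquad\text{and}\qquad\alpha_1\cdots\alpha_n\ge\epsilon(2-\epsilon).
\end{equation}

\begin{proposition}[see \cite{Wag}]\label{prop:stable}
Differentiating a real stable polynomial $p$, or setting a variable to a real value, gives a real stable polynomial or zero. Further, $\operatorname{Im}(\partial_{x_i}p/p)\le0$ at every point of the closed upper half-plane to the $n$th power at which $p\ne0$.
\end{proposition}

\noindent
Applying the last statement at $\one+\sqrt{-1}\,te_j$ with $t\to0^+$ gives the Rayleigh inequality
\begin{equation}\label{eq:ray}
\partial_{x_i}\partial_{x_j}\log p\,(\one)\le0\qquad\text{for }p\in\HStab_n(\alpha).
\end{equation}

\begin{proposition}[see \cite{WJ}, Chapter 3]\label{prop:mean}
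Let $p\neq0$ have non-negative coefficients, and let $V$ be the linear space parallel to its Newton polytope $\Newt(p)$. The gradient of $u\mapsto\log p(e^{u_1},\ldots,e^{u_n})$ restricts to a diffeomorphism from $V$ onto the relative interior of $\Newt(p)$.
\end{proposition}

\section{Reduction to Extreme Marginals}\label{sec:extreme}

In this section we show that the minimum of $\nu$ over $\HStab_n(\alpha)$ can only decrease when $\alpha$ becomes less balanced. The argument mixes two variables and uses an Alexandrov--Fenchel inequality, in the spirit of Egorychev and Falikman \cite{Ego,Fal}.

\begin{proposition}\label{prop:extreme}
Suppose that $\beta$ has positive entries and $\alpha\prec\beta$. For every $p\in\HStab_n(\alpha)$ there is $\tilde p\in\HStab_n(\beta)$ with $\nu(\tilde p)\le\nu(p)$.
\end{proposition}

\begin{proof}
We induct on the dimension of the smallest face of the permutohedron of $\beta$ which contains $\alpha$. If $\alpha$ is a vertex, we permute the variables. Otherwise we may assume that $e_1-e_2$ is parallel to this face.

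Let $Ax_1^2+Bx_1x_2+Cx_2^2$ be the coefficient of $x_3\cdots x_n$ in $p$, so that $B=p_\one$. This quadratic is real stable or zero, and so $4AC\le B^2$. Hence $2C\alpha_1\le B\alpha_2$ or $2A\alpha_2\le B\alpha_1$, and by symmetry we assume the former. For $0\le\theta<1$ define
\[
p^\theta(x):=p\big(x_1,\ \theta x_1+(1-\theta)x_2,\ x_3,\ldots,x_n\big).
\]
This polynomial is real stable, with marginals $\alpha+\theta\alpha_2(e_1-e_2)$ and with $p^\theta_\one=(1-\theta)(B+2\theta C)$. Therefore
\[
\nu(p^\theta)=\frac{B+2\theta C}{(\alpha_1+\theta\alpha_2)\,\alpha_2\cdots\alpha_n}\le\nu(p).
\]
Every point of the permutohedron has positive entries, so the marginals reach the relative boundary of the face at some $\theta<1$. Now apply the induction hypothesis.
\end{proof}

\section{Removing One Variable}\label{sec:remove}

Following Gurvits \cite{Gur}, we pass from $p$ to $\partial_{x_1}p|_{x_1=0}$. We need to know what this does to the marginals. The next lemma says that along the line $(t,1,\ldots,1)$, the polynomial $p$ agrees to first order with a product of linear forms. It is a relative of the productization of \cite{GL21}. The partial fraction expansion behind it is standard; compare the barrier argument of \cite{MSS}.

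\begin{lemma}\label{lem:pf}
Let $p\in\HStab_n(\alpha)$ with $\alpha_1<1$. There are $s_1\ge\cdots\ge s_n\ge0$ with sum $\alpha_1$, and $A_{ji}\ge0$ for $1\le j\le n$ and $2\le i\le n$, such that
\[
p(t,1,\ldots,1)=\prod_{j=1}^n(1-s_j+s_jt),\qquad
\frac{\partial_{x_i}p}{p}(t,1,\ldots,1)=\sum_{j=1}^n\frac{A_{ji}}{1-s_j+s_jt}.
\]
Moreover $\sum_jA_{ji}=\alpha_i$ and $\sum_iA_{ji}=1-s_j$.
\end{lemma}

\begin{proof}
The polynomial $p(t,1,\ldots,1)$ is real-rooted with non-negative coefficients, which gives the $s_j$. For $i\ge2$ let $\phi_i(t)=(\partial_{x_i}p/p)(t,1,\ldots,1)$. By Proposition \ref{prop:stable}, $\operatorname{Im}\phi_i\le0$ on the upper half-plane, so its poles are simple and have positive residues. Since $p$ has non-negative coefficients, $\phi_i(\infty)$ is finite and non-negative. It is zero if no $s_j$ vanishes, as then $p(t,1,\ldots,1)$ has degree $n$.

Now expand $\phi_i$ in partial fractions. Share each polar term equally among the indices $j$ giving that pole, and share the constant term equally among the indices with $s_j=0$. This defines the $A_{ji}$. Setting $t=1$ gives the column sums. Euler's identity gives
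\[
\sum_{i\ge2}\phi_i(t)=n-\sum_j\frac{s_jt}{1-s_j+s_jt}=\sum_j\frac{1-s_j}{1-s_j+s_jt},
\]
and the row sums follow by comparing partial fractions.
\end{proof}

\noindent
We will apply this when the marginals are
\[
\beta(\epsilon,g):=(\epsilon+g,\ 1-g,\ 1,\ldots,1,\ 2-\epsilon)\in\R^n,\qquad n\ge3.
\]
The parameter $g$ is needed only to reach the optimal threshold. In the proofs of Theorems \ref{thm:main-exact} and \ref{thm:main-vdw} it is zero.

\begin{definition}\label{def:step}
A triple $(\epsilon,g,s)$ is \emph{admissible} if $\epsilon>0$, $g\ge0$, $a:=\epsilon+g\le\frac12$, and $s=(s_1\ge\cdots\ge s_n\ge0)$ has sum $a$, for some $n\ge3$. For such a triple we put
\[
r_j=\frac{s_j}{1-s_j},\qquad R=\sum_jr_j,\qquad\pi_j=\frac{r_j}R,\qquad P=R\prod_j(1-s_j),\qquad z_j=\frac{1-\pi_j}{1-s_j}.
\]
Let $z$ be the step function on $[0,n-a]$ which takes the values $z_1,\ldots,z_n$ on consecutive intervals of lengths $1-s_1,\ldots,1-s_n$. Divide $[0,n-a]$ also into consecutive intervals $I_1,\ldots,I_{n-1}$ of lengths $1-g,1,\ldots,1,2-\epsilon$, and let $\bar z_k$ be the average of $z$ on $I_k$. Finally, put
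\[
h:=\int_{1-g}^{n-a}(1-z),\qquad S:=\frac Pa\prod_{k=1}^{n-1}\bar z_k.
\]
\end{definition}

\noindent
The point of assuming $a\le\frac12$ is that $R\le\frac a{1-a}\le1$. Since $z_j=(1+r_j)(1-r_j/R)$, this gives
\begin{equation}\label{eq:mono}
0\le z_1\le z_2\le\cdots\le z_n\le1.
\end{equation}
Also $\int_0^{n-a}(1-z)=\sum_j(\pi_j-s_j)=1-a$, and therefore
\begin{equation}\label{eq:first}
\int_{I_1}z=\epsilon+h.
\end{equation}

\begin{lemma}\label{lem:step}
Let $p\in\HStab_n(\beta(\epsilon,g))$, where $n\ge3$, $\epsilon>0$, $g\ge0$ and $\epsilon+g\le\frac12$. There are an admissible triple $(\epsilon,g,s)$ and a polynomial $q\in\HStab_{n-1}(\alpha')$ such that
\[
\Delta(\alpha')\le1-\epsilon,\qquad\min_i\alpha'_i\ge\epsilon+h,\qquad\nu(p)\ge S\cdot\nu(q).
\]
\end{lemma}

\begin{proof}
Take $s$ and $A$ from Lemma \ref{lem:pf}, and let $q=P^{-1}\partial_{x_1}p|_{x_1=0}$. Then $q$ is real stable, $q(\one)=1$ and $p_\one=Pq_\one$. Taking the coefficient of $t$ in
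\[
\partial_{x_i}p(t,1,\ldots,1)=\sum_jA_{ji}\prod_{l\ne j}(1-s_l+s_lt)
\]
shows that the marginals of $q$ are $\alpha'_i=\sum_jA_{ji}z_j$ for $2\le i\le n$. By \eqref{eq:mono} no marginal has increased, so $\Delta(\alpha')=\sum_i(\alpha_i'-1)_+\le1-\epsilon$.

Let $\gamma_k=\int_{I_k}z$, which is non-decreasing in $k$. Any $k$ columns of $A$ have total mass at least $|I_1|+\cdots+|I_k|$, of which at most $1-s_j$ lies in row $j$. By \eqref{eq:mono}, the corresponding $k$ entries of $\alpha'$ sum to at least $\gamma_1+\cdots+\gamma_k$. Both vectors have sum $n-1$, so $\alpha'\prec\gamma$. Thus $\min_i\alpha'_i\ge\gamma_1=\epsilon+h$, and Proposition \ref{prop:maj} gives
\[
\nu(p)=\nu(q)\cdot\frac Pa\cdot\frac{\prod_i\alpha'_i}{\prod_k|I_k|}\ge S\cdot\nu(q).\qedhere
\]
\end{proof}

\noindent
We can now set up the induction. The function $H$ below records a small bonus for polynomials whose least marginal exceeds $\epsilon$.

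\begin{proposition}\label{prop:induct}
Fix $\epsilon,\rho>0$ and $0\le g_0\le\frac12-\epsilon$. Let $H:[0,\infty)\to[1,\infty)$ be non-decreasing, and constant on $[g_0,\infty)$. Suppose that
\begin{equation}\label{eq:key}
S\cdot H(h)\ge\rho\cdot H(g)\qquad\text{for all admissible $(\epsilon,g,s)$ with $g\le g_0$.}
\end{equation}
Then for all $n\ge2$ and all $p\in\HStab_n(\alpha)$ with $\Delta(\alpha)\le1-\epsilon$, we have $\nu(p)\ge\frac{\rho^{n-2}}{2H(g_0)}$.
\end{proposition}

\begin{proof}
We prove by induction the stronger inequality
\[
\nu(p)\ge\frac{\rho^{n-2}}{2H(g_0)}\cdot H\big(\min_i\alpha_i-\epsilon\big).
\]
If $n=2$, then $p=\prod_{j=1}^2(s_jx_1+(1-s_j)x_2)$ with $s_1+s_2=\alpha_1$. Hence $p_\one=\alpha_1-2s_1s_2\ge\frac12\alpha_1\alpha_2$, as required.

If $n\ge3$, let $g=\min\{g_0,\min_i\alpha_i-\epsilon\}$. The smallest entry of $\beta(\epsilon,g)$ is $\epsilon+g$, and its $k$ smallest entries sum to $k-1+\epsilon$ for $2\le k<n$. Hence $\alpha\prec\beta(\epsilon,g)$. Proposition \ref{prop:extreme}, Lemma \ref{lem:step} and the induction hypothesis give
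\[
\nu(p)\ge S\cdot\frac{\rho^{n-3}}{2H(g_0)}\cdot H(h)
\]
for some admissible $(\epsilon,g,s)$. We conclude by \eqref{eq:key}.
\end{proof}

\section{Coefficient Bounds for Real Stable Polynomials}\label{sec:bounds}

It remains to verify \eqref{eq:key}, which no longer involves polynomials. We first prove two estimates, and then apply them for three choices of $\epsilon$.

\subsection{Two estimates for one step}

Fix an admissible triple and a number $\sigma$ with $0\le\sigma\le a-a^2/4$. Since $R\ge r_j+a-s_j$, we have $R(1-s_j)\ge a-s_j(a-s_j)\ge\sigma$. Multiplying by $\pi_j$ gives
\begin{equation}\label{eq:sigma}
s_j\ge\sigma\pi_j\qquad\text{for all }j.
\end{equation}
The first estimate is for the case in which no $\pi_j$ is large. Define
\[
\psi(u,v):=u+uv+v\log(1-v)+(1-v)\log(1-u),
\]
which is concave in $v$.

\begin{lemma}\label{lem:flat}
Suppose that $\pi_1\le\tau$, where $\frac12\le\tau<1$. Then $z_1\ge\frac{1-\tau}{1-\sigma\tau}$, and
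\[
\log S\ge-1+\left(1+\frac{(1-\tau)^2}{\tau^2}\right)\min\{0,\psi(\tau,\sigma\tau)\}+g\log z_1.
\]
\end{lemma}

\begin{proof}
The bound on $z_1$ follows from \eqref{eq:sigma}. By Jensen's inequality and \eqref{eq:mono}, we have $\log\bar z_k\ge\int_{I_k}\log z$ for $k\ge2$, and $\log\bar z_1\ge\int_{I_1}\log z+g\log z_1$. Hence
\[
\log S\ge\log\frac Ra+\sum_j\big[s_j\log(1-s_j)+(1-s_j)\log(1-\pi_j)\big]+g\log z_1.
\]
Now $a/R=1-\sum_j\pi_js_j$, so $\log(R/a)\ge\sum_j\pi_js_j$. As $\sum_j\pi_j=1$, we obtain
\[
\log S\ge-1+\sum_j\psi(\pi_j,s_j)+g\log z_1.
\]
The derivative $\partial_v\psi=u-\frac v{1-v}+\log\frac{1-v}{1-u}$ is non-negative when $\frac v{1-v}\le u$. Since $r_j\le\pi_j$, it follows from \eqref{eq:sigma} that $\psi(\pi_j,s_j)\ge\psi(\pi_j,\sigma\pi_j)$.

The power series of $\psi(u,\sigma u)$ starts at $u^2$, and for $m\ge3$ its coefficient of $u^m$ is $\frac{\sigma-\sigma^m}{m-1}-\frac1m<0$. So $\psi(u,\sigma u)/u^2$ is decreasing, and $\psi(\pi_j,s_j)\ge\pi_j^2\,\psi(\tau,\sigma\tau)/\tau^2$. Finally, $\sum_j\pi_j^2\le\tau^2+(1-\tau)^2$.
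\end{proof}

\noindent
The second estimate is for the case in which $\pi_1$ is large. We put
\[
y:=a-s_1,\qquad N:=Ph,\qquad\mu:=2(1-\epsilon)(1-s_1)+\epsilon s_1,
\]
\[
K:=\mu y-(\epsilon-y)(1-2s_1),\qquad L:=\frac\mu2-(\epsilon-y)\left(1-\tfrac32s_1\right).
\]

\begin{lemma}\label{lem:peak}
Suppose that $s_1\ge g$, and let $w=y-s_2\in[0,y]$. Then
\begin{align}
S&\ge\frac{P(\epsilon+h)(1-h)}{a(1-g)}\qquad\text{and}\qquad h\le(1-\sigma)(1-\pi_1),\label{eq:S}\\
P&\ge a-2s_1y-\left(1-\tfrac32s_1\right)y^2,\label{eq:P}\\
N&\ge(1-\epsilon)(1-2s_1)y-Kw+Lw^2.\label{eq:N}
\end{align}
\end{lemma}

\begin{proof}
Since $|I_k|\ge1$ for $k\ge2$, we have $\prod_{k\ge2}\bar z_k\ge1-\sum_{k\ge2}(1-\bar z_k)\ge1-h$. With \eqref{eq:first} this gives the bound on $S$. The interval $I_1$ consists of the whole first step of $z$ and a piece of the second step of length $s_1-g=\epsilon-y$. Hence $h\le\sum_{j\ge2}(\pi_j-s_j)\le(1-\sigma)(1-\pi_1)$, and
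\[
\epsilon+h=(1-s_1)z_1+(\epsilon-y)z_2.
\]

Let $B_j$ be independent Bernoulli variables with means $s_j$. Then $P=\Pr[\sum_lB_l=1]$ and $Pz_j=\Pr[\sum_{l\ne j}B_l=1]$. Write $U=B_2+\cdots+B_n$ and $V=U-B_2$. The last display becomes
\begin{equation}\label{eq:Nexact}
N=(1-\epsilon)(1-s_1)\Pr[U=1]-\epsilon s_1\Pr[U=0]+(\epsilon-y)Pz_2.
\end{equation}
We have $\E\binom V2\le w^2/2$, and so $E:=\E\binom U2\le yw-w^2/2\le y^2/2$. For $0\le c\le\frac12$ and integers $m\ge0$,
\[
c\,1_{m=0}+(1-c)\,1_{m=1}\ \ge\ c+(1-2c)m-(2-3c)\binom m2,
\]
because equality holds for $m\le2$ and the right side is concave in $m$. Taking expectations with $(c,m)$ equal to $(s_1,U)$, $(0,U)$ and $(s_1,V)$ gives \eqref{eq:P} and
\[
\Pr[U=1]\ge y-2E,\qquad Pz_2\ge s_1+(1-2s_1)w-\left(1-\tfrac32s_1\right)w^2.
\]
Also $\Pr[U=0]\le1-y+E$ by Bonferroni's inequality. Substituting in \eqref{eq:Nexact} yields
\[
N\ge(1-\epsilon)(1-2s_1)y-\mu E+(\epsilon-y)\left[(1-2s_1)w-\left(1-\tfrac32s_1\right)w^2\right],
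\]
and \eqref{eq:N} follows from $E\le yw-w^2/2$.
\end{proof}

\subsection{Marginals close to $\one$}

\begin{theorem}\label{thm:half}
If $n\ge2$, $p\in\HStab_n(\alpha)$ and $\Delta(\alpha)\le\frac12$, then $\nu(p)\ge\frac12e^{2-n}$ and $p_\one\ge e^{1-n}$.
\end{theorem}

\begin{proof}
The second claim follows from the first, since $\prod_i\alpha_i\ge\frac34$ by \eqref{eq:prod} and $3e>8$. For the first we use Proposition \ref{prop:induct} with $\epsilon=\frac12$, $g_0=0$ and $H\equiv1$. We must show that $S\ge1/e$. Take $\sigma=\frac7{16}$.

\textbf{Case 1:} $\pi_1\le\frac47$. Lemma \ref{lem:flat} gives $S\ge1/e$, because $\psi(\frac47,\frac14)=0.0068\ldots>0$.

\textbf{Case 2:} $\pi_1>\frac47$. Then $s_1=\frac12-y\ge\frac14$ by \eqref{eq:sigma}. Lemma \ref{lem:peak} gives
\[
S\ge P(1+h-2h^2),\qquad h\le\tfrac14,\qquad P\ge\tfrac12-y+\tfrac{11}8y^2.
\]
Further, $K=(1-\frac52s_1)y\le\frac38y$ and $L=\frac12-\frac54s_1+\frac32s_1^2\ge\frac{23}{96}$. Therefore $N\ge y^2-K_+^2/(4L)\ge\frac56y^2$. If $h\le\frac16$, then
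\[
S\ge P+\tfrac23N\ge\tfrac12-y+\tfrac{139}{72}y^2\ge\tfrac12-\tfrac{18}{139}>0.37>1/e.
\]
If $\frac16\le h\le\frac14$, then $y\le\frac14$ gives $S\ge\frac{10}9P\ge\frac{10}9\cdot\frac{43}{128}>0.37$.
\end{proof}

\subsection{Marginals far from $\one$}

\begin{theorem}\label{thm:quarter}
If $n\ge2$, $p\in\HStab_n(\alpha)$ and $\Delta(\alpha)\le1-\epsilon$ with $0<\epsilon\le\frac14$, then $\nu(p)\ge\frac12\epsilon^{n-2}$ and $p_\one\ge\epsilon^{n-1}(1-\frac\epsilon2)$.
\end{theorem}

\begin{proof}
By \eqref{eq:prod}, and Proposition \ref{prop:induct} with $g_0=0$ and $H\equiv1$, it suffices to show that $S\ge\epsilon$.

\textbf{Case 1:} $\pi_1\le\frac12$. Lemma \ref{lem:flat} with $\sigma=0$ gives $\log S\ge-1+2(\frac12-\log2)$. That is, $S\ge\frac14$.

\textbf{Case 2:} $\pi_1>\frac12$. With $\sigma=\frac9{10}\epsilon$, \eqref{eq:S} gives $1-\epsilon-h\ge\frac12-\frac{11}{20}\epsilon>\frac13$. Note that $2s_1+y\le2\epsilon$, so \eqref{eq:P} gives $P\ge\epsilon-2\epsilon y$. Since $w\le1-2s_1$ and $\mu\le2(1-\epsilon)$, we have $-Kw+Lw^2\ge-\mu y^2/2\ge-(1-\epsilon)y^2$. Thus \eqref{eq:N} gives $N\ge(1-\epsilon)(1-2\epsilon)y\ge\frac38y$. Combining these bounds,
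\[
\epsilon S\ge\epsilon P+N(1-\epsilon-h)\ge\epsilon^2-2\epsilon^2y+\frac y8\ge\epsilon^2.\qedhere
\]
\end{proof}

\subsection{The critical distance}

At $\epsilon=\frac13$ the inequality $S\ge\epsilon$ fails, by about one percent, when $y$ is small and positive. However, such a step leaves the least marginal above $\epsilon$, and the loss is recovered later. The function $H$ keeps track of this.

\begin{theorem}\label{thm:third}
If $n\ge2$, $p\in\HStab_n(\alpha)$ and $\Delta(\alpha)\le\frac23$, then $\nu(p)\ge\frac{16}{33}\,3^{2-n}$ and $p_\one\ge\frac45\,3^{1-n}$.
\end{theorem}

\begin{proof}
The second claim follows from the first, since $\prod_i\alpha_i\ge\frac59$ and $\frac{80}{99}>\frac45$. For the first we verify \eqref{eq:key} with $\epsilon=\rho=\frac13$, $g_0=\frac1{15}$, and
\[
H(t)=\frac{33}{32}-\frac{(1-15t)^2}{32(1+3t)(1-t)}\quad\text{for }t\le\tfrac1{15},\qquad H(t)=\frac{33}{32}\quad\text{for }t\ge\tfrac1{15}.
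\]
This function is non-decreasing and $H(0)=1$. As $\frac13\le a\le\frac25$, we may take $\sigma=\frac9{10}a$.

\textbf{Case 1:} $\pi_1\le\frac59$. Lemma \ref{lem:flat} gives $z_1\ge\frac8{15}$ and
\[
\log S\ge-1+\tfrac{41}{25}\min\left\{0,\psi\left(\tfrac59,\tfrac a2\right)\right\}+g\log\tfrac8{15}.
\]
The right side is concave in $g$. Since $\psi(\frac59,\frac16)>-0.0581$ and $\psi(\frac59,\frac15)>-0.0268$, it exceeds $-1.096>-\log3$ at both $g=0$ and $g=\frac1{15}$. So $S\ge\frac13$. By \eqref{eq:first} we also have $\frac13+h\ge\frac{14}{15}\cdot\frac8{15}$, so $h\ge g$. This proves \eqref{eq:key}.

\medskip
From now on $\pi_1>\frac59$. Then $s_1\ge\frac a2\ge g$ by \eqref{eq:sigma}, so $y\le0.2$ and Lemma \ref{lem:peak} applies. In particular $h\le\frac7{10}\cdot\frac49<\frac13$. Define
\[
W(t):=(1+3t)(1-t)H(t)=\frac{33(1+2t-3t^2)-(1-15t)_+^2}{32}\qquad\text{for }0\le t\le\tfrac13,
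\]
and $W(t):=W(\frac13)$ for $t\ge\frac13$. This function is positive, concave and non-decreasing. It satisfies
\begin{equation}\label{eq:W}
W(t)\ge1+3t-\tfrac{81}8t^2,\qquad\text{with equality for }t\le\tfrac1{15}.
\end{equation}
The function $F(P,N):=3P\,W(N/P)$ on $\{P>0,\,N\ge0\}$ is therefore concave, and non-decreasing in each variable. By \eqref{eq:S}, it suffices to prove
\begin{equation}\label{eq:goal}
F(P,N)\ge W(g).
\end{equation}

We first eliminate $w$ from \eqref{eq:N}. Let $\xi:=s_1-\frac13=g-y$, so that $-y\le\xi\le\frac1{15}$. Then $L=\frac13+\frac y2(1-3\xi)\ge\frac13$, and
\[
K=3y^2+\tfrac23y-\tfrac19+g\left(\tfrac23-3y\right)\le3y^2+\tfrac7{15}y-\tfrac1{15}.
\]
The last expression is convex in $y$, is negative at $y=0$ and $y=0.09$, and equals $\frac43\cdot0.11$ at $y=0.2$. So $K\le\frac43(y-0.09)_+$, and
\begin{equation}\label{eq:N3}
N\ge\tfrac23(1-2s_1)y-\tfrac43(y-0.09)_+^2.
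\end{equation}

\textbf{Case 2:} $\pi_1>\frac59$ and $y\le0.09$. Here $1-\frac32s_1\le\frac23$. By \eqref{eq:P} and \eqref{eq:N3},
\[
3P\ge D:=1+(3\xi+y)(1-2y),\qquad3N\ge M:=\tfrac23(1-6\xi)y.
\]
Hence $F(P,N)\ge D+3M-\frac{81}8M^2/D$ by \eqref{eq:W}. Since $D+3M=1+3g-18\xi y-2y^2$, inequality \eqref{eq:goal} follows from
\begin{equation}\label{eq:quad}
\xi^2+\frac29\xi y+\frac{65}{81}y^2\ \ge\ \frac49y^2\cdot\frac{(1-6\xi)^2}D.
\end{equation}
If $\xi\ge0$, then $D\ge1\ge(1-6\xi)^2$ and \eqref{eq:quad} is clear. Otherwise $\xi=-ty$ with $0<t\le1$. As $3t-1\le2t$ and $y(1-2y)\le0.075$, we have
\[
\frac{(1-6\xi)^2}D\le\frac{(1+0.54t)^2}{1-0.15t}\le1+2t.
\]
For the second inequality, the middle term is convex in $t$, so it is enough to check $t=0$ and $t=1$. Now \eqref{eq:quad} follows from
\[
t^2-\tfrac29t+\tfrac{65}{81}-\tfrac49(1+2t)=\left(t-\tfrac59\right)^2+\tfrac4{81}>0.
\]

\textbf{Case 3:} $\pi_1>\frac59$ and $0.09\le y\le0.2$. Put $Y=y^2$. Substituting $s_1=a-y$ in \eqref{eq:P} and \eqref{eq:N3} gives
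\[
P\ge P^*:=a-2ay+(0.7+1.5a)Y,\qquad N\ge N^*:=\tfrac23(1-2a)y+0.24y-0.0108.
\]
Also $W(g)=1.02+2.1g-\frac{81}8(g-\frac2{45})^2$. So it suffices to show that $F(P^*,N^*)\ge1.02+2.1g$.

The point $(y,Y)$ lies in the triangle with vertices $(0.09,0.0081)$, $(0.145,0.018)$ and $(0.2,0.04)$, which is bounded by a chord and two tangents of the parabola. The pair $(P^*,N^*)$ is affine in $(y,Y)$ for fixed $g$, and affine in $g$ for fixed $(y,Y)$. By concavity of $F$, only the three vertices with $g\in\{0,\frac1{15}\}$ need to be checked. In the following table, the entries for $P^*$, $N^*$ and $F$ are lower bounds.
\[
\begin{array}{c|c|c|c|c|c}
g&(y,Y)&P^*&N^*&F(P^*,N^*)&1.02+2.1g\\\hline
0&(0.09,\,0.0081)&0.2830&0.0308&1.034&1.02\\
0&(0.145,\,0.018)&0.2582&0.0562&1.032&1.02\\
0&(0.2,\,0.04)&0.2480&0.0816&1.022&1.02\\
1/15&(0.09,\,0.0081)&0.3385&0.0228&1.173&1.16\\
1/15&(0.145,\,0.018)&0.3074&0.0433&1.162&1.16\\
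1/15&(0.2,\,0.04)&0.2920&0.0638&1.168&1.16
\end{array}
\]
This proves \eqref{eq:goal} in the last case.
\end{proof}

\section{Moving the Marginals by Scaling}\label{sec:scaling}

To go beyond $\Delta=\frac23$, we scale the variables so that the marginals travel in a straight line towards $\one$. The cost of doing so is controlled by a variance bound. For $p\in\HStab_n(\alpha)$, let $X$ be the random exponent vector whose law is given by the coefficients of $p$, and let $\Sigma$ be its covariance matrix.

\begin{lemma}\label{lem:var}
Suppose that $\Delta(\alpha)<1$, and let $\delta=\one-\alpha$. For every $v\in\R^n$ with $v\cdot\delta\ge0$,
\[
(v\cdot\delta)^2\le(v^\top\Sigma v)\sum_{k=1}^{n-1}\frac{\Delta_k}{1-\Delta_k}.
\]
\end{lemma}

\begin{proof}
Assume that $v_1\ge\cdots\ge v_n$. Let $t_k=v_k-v_{k+1}$, $Y_k=k-(X_1+\cdots+X_k)$ and $d_k=(\E Y_k)_+\le\Delta_k$. Since $Y_k$ is an integer, $\E Y_k^2\ge\E Y_k$, and so $\Var Y_k\ge d_k(1-d_k)$. The rows of $\Sigma$ sum to zero by homogeneity, and its off-diagonal entries are non-positive by \eqref{eq:ray}. Therefore
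\[
v^\top\Sigma v=\sum_{i<j}|\Sigma_{ij}|(v_i-v_j)^2\ge\sum_kt_k^2\sum_{i\le k<j}|\Sigma_{ij}|=\sum_kt_k^2\Var Y_k\ge\sum_kt_k^2d_k(1-d_k).
\]
Since $v\cdot\delta=\sum_kt_k\E Y_k\le\sum_kt_kd_k$, the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:scale}
Let $p\in\HStab_n(\one-\delta)$ with $\Delta(\one-\delta)<1$. For each $0<\lambda\le1$ there is $p^{(\lambda)}\in\HStab_n(\one-\lambda\delta)$ such that
\[
p_\one\ge p^{(\lambda)}_\one\prod_{k=1}^{n-1}\frac{1-\Delta_k}{1-\lambda\Delta_k}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:GL} the capacity of $p$ is positive, so $\one\in\Newt(p)$. As $\one-\delta$ is in the relative interior of $\Newt(p)$, so is $\one-\lambda\delta$. Proposition \ref{prop:mean} gives a smooth path $u=u(\lambda)$ with $u(1)=0$ such that
\[
p^{(\lambda)}(x):=\frac{p(e^{u_1}x_1,\ldots,e^{u_n}x_n)}{p(e^u)}
\]
has marginals $\one-\lambda\delta$. We have $p^{(\lambda)}_\one=e^{\ell(\lambda)}p_\one$, where $\ell(\lambda)=\one\cdot u-\log p(e^u)$ and $\ell(1)=0$.

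Let $v=-u'(\lambda)$, and let $\Sigma$ be the covariance matrix of $p^{(\lambda)}$. Differentiating the marginals gives $\Sigma v=\delta$, so $v\cdot\delta=v^\top\Sigma v\ge0$. Lemma \ref{lem:var}, applied to $p^{(\lambda)}$, now gives
\[
-\ell'(\lambda)=\lambda\,v\cdot\delta\le\sum_{k=1}^{n-1}\frac{\Delta_k}{1-\lambda\Delta_k}.
\]
Integrating from $\lambda$ to $1$ gives $\ell(\lambda)\le\sum_k\log\frac{1-\lambda\Delta_k}{1-\Delta_k}$, as required.
\end{proof}

\begin{corollary}\label{cor:main}
Let $n\ge2$ and $p\in\HStab_n(\alpha)$ with $\Delta=\Delta(\alpha)<1$. Then $p_\one\ge\frac45\min\{\frac13,1-\Delta\}^{n-1}$. More precisely, if $\Delta\ge\frac23$ and $\lambda=\frac2{3\Delta}$, then
\[
p_\one\ge\frac45\prod_{k=1}^{n-1}\frac{1-\Delta_k}{3(1-\lambda\Delta_k)}\ge\frac45(1-\Delta)^{n-1}.
\]
\end{corollary}

\begin{proof}
For $\Delta\le\frac23$ this is Theorem \ref{thm:third}. Otherwise apply that theorem to $p^{(\lambda)}$ and use Proposition \ref{prop:scale}. Each factor in the product is non-increasing in $\Delta_k$, and equals $1-\Delta$ when $\Delta_k=\Delta$.
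\end{proof}

\noindent
We can now compare with \eqref{eq:old}. The sequence $\Delta_k$ is concave, vanishes at $k=0$ and $k=n$, and has maximum $\Delta$. Hence $\prod_k(1-\lambda\Delta_k)\le e^{-\lambda\Delta n/2}$ for $0\le\lambda\le1$. So for every $\alpha$, and up to a factor $O(\sqrt n)$, Theorem \ref{thm:half} improves on \eqref{eq:old} by at least $e^{\Delta n/2}$ when $\Delta\le\frac12$. In the same sense, Corollary \ref{cor:main} improves on it by at least $(e^{5/4}/3)^n>1.16^n$ when $\Delta\ge\frac12$.

\section{Application to Permanents}\label{sec:per}

If $A\in\Mat_n(\alpha)$, then $p(x)=\prod_i(Ax)_i$ belongs to $\HStab_n(\alpha)$ and $p_\one=\per(A)$. All of our bounds therefore hold for permanents. For instance, Theorem \ref{thm:half} and the trivial upper bound give the following.

\begin{corollary}
If $n\ge2$, $A\in\Mat_n(\alpha)$ and $\|\one-\alpha\|_1\le1$, then $e^{-n}\prod_i\alpha_i\le\per(A)\le\prod_i\alpha_i$.
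\end{corollary}

\noindent
So for an $e^n$-approximation of the permanent, it suffices to scale until the total error in the column sums is at most $1$. Likewise, our bounds hold for $\partial_{x_1}\cdots\partial_{x_n}\det(\sum_ix_iA_i)$ when the $A_i$ are positive semidefinite $n\times n$ matrices with sum $I$ and traces $\alpha_i$.

Matrices also supply the examples promised in Section 2.

\begin{proposition}\label{prop:tight}
Let $0<\epsilon\le1$ and $\alpha=(\epsilon,1,\ldots,1,2-\epsilon)$, so that $\|\one-\alpha\|_1=2(1-\epsilon)$.
\begin{enumerate}
\item For each $n\ge2$, some matrix in $\Mat_n(\alpha)$ has permanent $\epsilon^{n-1}(1-\frac\epsilon2)$.
\item If $\epsilon>\frac13$, there are $r<\epsilon$ and matrices $A_n\in\Mat_n(\alpha)$ with $\per(A_n)=O(r^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. Take the matrix of the product
\[
\left(\tfrac\epsilon2x_{n-1}+\left(1-\tfrac\epsilon2\right)x_n\right)^2\ \prod_{k=1}^{n-2}\big(\epsilon x_k+(1-\epsilon)x_{k+1}\big).
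\]

$(2)$. Fix $0<u<\min\{3\epsilon-1,\frac\epsilon2\}$. Let $A_n$ be tridiagonal, with all subdiagonal entries $u$, all superdiagonal entries $1-\epsilon+u$, and diagonal $(\epsilon-u,\epsilon-2u,\ldots,\epsilon-2u,1-u)$. Then $A_n\in\Mat_n(\alpha)$. The permanents $T_k$ of its leading $k\times k$ submatrices satisfy
\[
T_k=(\epsilon-2u)T_{k-1}+u(1-\epsilon+u)T_{k-2}\qquad\text{for }2\le k<n,
\]
and $T_n\le T_{n-1}+T_{n-2}$. So $\per(A_n)=O(r^n)$, where $r$ is the positive root of $\chi(t)=t^2-(\epsilon-2u)t-u(1-\epsilon+u)$. Since $\chi(\epsilon)=u(3\epsilon-1-u)>0$, we have $r<\epsilon$.
\end{proof}

\section{Remaining Questions}\label{sec:open}

We have not found the exponential rate of the smallest coefficient for $1<\|\one-\alpha\|_1<\frac43$. It is at least $\frac13$ by Theorem \ref{thm:third}, and at most $\frac1e$ because of the rank-one matrix $\frac1n\one\alpha^\top$. It is not always $\frac1e$. With $\epsilon=\frac38$ and $u=\frac1{18}$, the tridiagonal matrices above have $r<0.3675<\frac1e$. Thus the radius $1$ in Theorem \ref{thm:main-vdw} cannot be raised to $\frac54$. It would be interesting to know whether the rank-one and tridiagonal matrices together give the true rate, and whether the factor $\sqrt n$ left by Theorem \ref{thm:main-vdw} can be removed.

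We also do not know whether these coefficient bounds hold for strongly log-concave polynomials. The proof of Proposition \ref{prop:extreme} applies to that class, but Lemma \ref{lem:pf} and the Rayleigh inequality \eqref{eq:ray} rely on stability.

\end{document}
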